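\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\aex}{\alpha^{\mathrm{exch}}_n}
\newcommand{\aiid}{\alpha^{\mathrm{iid}}_n}

\title{The Worst-Case Coverage of Rolling Conformal Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rolling conformal prediction (rolling-CP), introduced by Cheng, Liang and Barber, builds prediction sets from a sequentially trained model without splitting the data. Its miscoverage under exchangeability is known to be at most $2\alpha$, or more precisely $(2k-1)/(n+1)$ with $k=\lfloor\alpha(n+1)\rfloor$. Under the same assumptions, we prove the bound
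\[
\frac1{n+1}\sum_{j=0}^n\P(S_j\le k-1),
\]
where $S_j$ is a sum of $j$ independent uniform variables. This is strictly smaller for every $k\ge2$. It is attained when $k\le 2$, and for fixed $\alpha<1/2$ it is within $o(1/n)$ of the true worst case, which we show to be $(2k-4/3+o(1))/(n+1)$. Independence gives a gain of larger order: the worst-case miscoverage over i.i.d.\ streams is $2\alpha-\sqrt{8\alpha(2-3\alpha)/(3n)}+o(n^{-1/2})$. We also find the exact worst-case tail of the training-conditional miscoverage.
\end{abstract}

\section{Introduction}

A model trained on a data stream changes after every observation, so there is no single fitted model to calibrate. The rolling-CP method of Cheng, Liang and Barber~\cite{CLB} scores each new observation with the current model before the model learns from it. Their main theorem shows that, however the model evolves, the resulting set has miscoverage at most $2\alpha$ on exchangeable data. They also show that the constant $2$ cannot be lowered as $n\to\infty$.

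This settles the first-order behavior and leaves a finer question: \emph{How much coverage can rolling-CP lose at sample size $n$, and does it matter whether the data are i.i.d.\ or only exchangeable?} We give a stronger finite-sample guarantee and determine the second-order term, with its constant, in both settings. The two terms have different orders.

\subsection{Setting and background}

Let $Z_1,\dots,Z_{n+1}$ take values in a standard Borel space $\cZ$, and write $Z_{<i}=(Z_1,\dots,Z_{i-1})$. Given $\alpha\in(0,1)$ and measurable scores $s_i:\cZ\times\cZ^{i-1}\to\R$, the rolling-CP set is
\[
\cC_n=\Big\{z:\ \sum_{i=1}^n\ind\{s_i(z;Z_{<i})>s_i(Z_i;Z_{<i})\}<(1-\alpha)(n+1)\Big\}.
\]
Put $k=\lfloor\alpha(n+1)\rfloor$. Counting the reverse comparisons gives
\begin{equation}\label{eq:count}
z\notin\cC_n\iff K_n(z):=\sum_{i=1}^n\ind\{s_i(z;Z_{<i})\le s_i(Z_i;Z_{<i})\}\le k-1 .
\end{equation}
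If $k=0$ then $\cC_n=\cZ$, so we assume $k\ge1$. Let $\aex$ be the supremum of $\P(Z_{n+1}\notin\cC_n)$ over all spaces, scores and exchangeable laws, and let $\aiid$ be the supremum over i.i.d.\ laws. The sharpest bound in~\cite[Section 2.2]{CLB}, applied at level $k/(n+1)$, is
\begin{equation}\label{eq:old}
\aiid\le\aex\le\frac{2k-1}{n+1}.
\end{equation}
For fixed $\alpha<1/2$, the construction in~\cite[Section 2.1]{CLB} gives $\aiid\ge2\alpha-o(1)$.

\paragraph{Organization and preview of main results.}
Section~\ref{sec:marginal} states the improved guarantee and its tightness, and Section~\ref{sec:game} proves the guarantee. Section~\ref{sec:iid} treats i.i.d.\ streams. For fixed $\alpha<1/2$, the results give
\[
\aex=\frac{2k-4/3+o(1)}{n+1},\qquad
\aiid=2\alpha-\sqrt{\frac{8\alpha(2-3\alpha)}{3n}}+o(n^{-1/2}).
\]
Section~\ref{sec:disc} describes what remains open. The longer proofs are in the Appendix.

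\subsection{Related work}

The bound~\eqref{eq:old} is, to our knowledge, the best previous guarantee for rolling-CP. It is proved by showing that $K_n(Z_{n+1})$ is dominated in decreasing convex order by the uniform law on $\{0,\dots,n\}$. This makes the rolling statistic a p*-value in the sense of Wang~\cite{Wang}, and the factor two is the one familiar from averages of p-values~\cite{VW}. Gasparin~\cite{Gasparin} recently proved the same ordering for the jackknife+~\cite{BCRT} and used it to design randomized thresholds. We leave the method unchanged. The ordering alone cannot improve~\eqref{eq:old}: replacing the values $0,\dots,2k-2$ of the uniform law by their mean gives a dominated law with mass $(2k-1)/(n+1)$ at $k-1$.

Our exchangeable bound uses internal diffusion-limited aggregation and its abelian property, due to Diaconis and Fulton~\cite{DF}. On the line, this process is known to produce the Eulerian numbers~\cite{Mit}, and related particle systems produce mixed Eulerian numbers~\cite{Petrov}. Our i.i.d.\ analysis starts from the pigeonhole argument of~\cite{CLB}. It then solves a control problem of monotone follower type, using the smooth-fit method of Bene\v{s}, Shepp and Witsenhausen~\cite{BSW}.

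\section{Main results}\label{sec:main}

\subsection{Marginal coverage guarantee}\label{sec:marginal}

Let $S_j$ be a sum of $j$ independent $\mathsf{Unif}(0,1)$ variables, with $S_0=0$, and define
\[
A_n(k)=\sum_{j=0}^n\P(S_j\le k-1).
\]

\begin{theorem}[Finite-sample coverage]\label{thm:main}
If $Z_1,\dots,Z_{n+1}$ are exchangeable, then for all score functions,
\[
\P(Z_{n+1}\in\cC_n)\ge1-\frac{A_n(k)}{n+1}.
\]
\end{theorem}

To compare this with~\eqref{eq:old}, let $\tau$ be the first $j$ with $S_j>k-1$, so that $A_\infty(k)=\E\tau$. Given $\tau$ and $S_{\tau-1}$, the overshoot $S_\tau-(k-1)$ is uniform on an interval starting at $0$, of length less than one if $k\ge2$. Wald's identity $\E\tau=2\E S_\tau$ therefore gives $A_n(k)<2k-1$ for all $n$ and all $k\ge2$. The renewal theorem~\cite[Section XI.3]{Feller} gives
\begin{equation}\label{eq:renewal}
A_n(k)\le A_\infty(k)=2k-\tfrac43+o(1)\qquad(k\to\infty).
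\end{equation}

The formula is easiest to understand for i.i.d.\ data, so we treat that case first. Suppose $Z_i\sim P$ independently, and let $\alpha_P=\P(Z_{n+1}\notin\cC_n\mid Z_{<n+1})$.

\begin{proposition}[Exact training-conditional tail]\label{prop:cond}
Let $U_1,\dots,U_n$ be i.i.d.\ $\mathsf{Unif}(0,1)$. For every $x\in(0,1]$, every $P$ and all scores,
\[
\P(\alpha_P\ge x)\le\P\Big(\sum_{i=1}^n(x-U_i)_+\le(k-1)x\Big).
\]
For each $x$, equality holds for $P=\mathsf{Unif}(0,1)$ and suitable scores.
\end{proposition}

\begin{proof}
To break ties, append to each point $z$ an independent uniform coordinate $\xi(z)$ that the scores ignore. We keep the notation $z,Z_i,P$ for the enlarged objects. Writing $s_i(\cdot)=s_i(\cdot;Z_{<i})$, let
\[
R_i(z)=P\{z':s_i(z')>s_i(z)\}+\xi(z)\,P\{z':s_i(z')=s_i(z)\},\qquad U_i=R_i(Z_i).
\]
Given $Z_{<i}$, the rank $R_i$ is uniform under $P$. Hence $U_i$ is uniform and independent of $Z_{<i}$. Say that $z$ is \emph{hit} at time $i$ if $R_i(z)>U_i$, which implies $s_i(z)\le s_i(Z_i)$. Let $J_i(z)$ count the hits up to time $i$, and put $M_i=P\{z:J_i(z)\le k-1\}$. By~\eqref{eq:count}, $\alpha_P\le M_n$.

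The points not hit at time $i$ have mass $U_i$. So for any set $B$, which may depend on the data,
\begin{equation}\label{eq:hit}
P\{z\in B:z\text{ is hit at time }i\}\ge(P(B)-U_i)_+ .
\end{equation}
Taking $B=\{J_n\le k-1\}$ and summing over $i$ gives $\sum_i(M_n-U_i)_+\le(k-1)M_n$. If $M_n\ge x$, it follows that $\sum_i(1-U_i/x)_+\le\sum_i(1-U_i/M_n)_+\le k-1$. This proves the bound.

For equality, take $P$ uniform on $[0,1)$ and $s_i=-R_i$, where $R_i$ is a measure-preserving rearrangement of $[0,1)$. We use the following \emph{rotation scheme} for $B=[0,x)$, with offsets $o_i\in[0,1-x]$ determined by $Z_{<i}$:
\begin{equation}\label{eq:rot}
R_i(z)=o_i+\big((z+\Sigma_{i-1})\bmod x\big)\quad(z\in B),\qquad
\Sigma_i=\sum_{j\le i}\min\{x,(o_j+x-U_j)_+\}.
\end{equation}
The set $\{z\in B:R_i(z)\ge U_i\}$ is the arc $[-\Sigma_i,-\Sigma_{i-1})$ modulo $x$. These arcs lie end to end, so
\begin{equation}\label{eq:rot2}
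\Sigma_n\le(k-1)x\quad\Longrightarrow\quad B\cap\cC_n=\varnothing .
\end{equation}
Taking $o_i=0$ and $R_i(z)=z$ off $B$ gives equality.
\end{proof}

By Bernstein's inequality, Proposition~\ref{prop:cond} gives $\alpha_P\le2\alpha+O\big(\sqrt{\alpha\log(1/\delta)/n}+\log(1/\delta)/n\big)$ with probability at least $1-\delta$. The corresponding error term in~\cite[Section 2.3]{CLB} is of order $\alpha^{-1}\sqrt{\log(1/\delta)/n}$.

\paragraph{Proof of Theorem~\ref{thm:main}, special case (i.i.d.\ data).}
Condition on the number $j$ of indices with $U_i<x$. The nonzero terms $(1-U_i/x)_+$ are then independent uniforms, so
\[
\E\alpha_P\le\int_0^1\sum_{j=0}^n\binom njx^j(1-x)^{n-j}\,\P(S_j\le k-1)\,dx=\frac{A_n(k)}{n+1}.\tag*{$\square$}
\]

This argument needs the test point to be independent of the stream. Section~\ref{sec:game} obtains the same formula under exchangeability by a different route. In that setting the formula is almost exact.

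\begin{theorem}[Tightness under exchangeability]\label{thm:tight}\leavevmode
\begin{enumerate}
\item[(a)] If $k\in\{1,2\}$, then $\aex=A_n(k)/(n+1)$ for every $n$. In particular, $\aex=\frac1{n+1}\sum_{j=0}^n1/j!$ when $k=2$.
\item[(b)] As $k\to\infty$, uniformly over $n+1\ge2k+k^{2/3}$,
\[
(n+1)\,\aex=A_n(k)-o(1)=2k-\tfrac43+o(1).
\]
\item[(c)] Equality does not always hold: $\aex<A_n(k)/(n+1)$ for $(n,k)=(6,3)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main} via a removal game}\label{sec:game}

Consider $m$ items with integer \emph{budgets}. In each round, a player lines up the remaining items and a uniformly random item is removed. Every item behind it loses one unit of budget. The player wins if the last remaining item has a nonnegative budget. If the budgets from front to back are $c=(c_1,\dots,c_m)$, removing item $j$ leaves
\[
c_{-j}=(c_1,\dots,c_{j-1},c_{j+1}-1,\dots,c_m-1).
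\]
Let $V(c)$ be $m$ times the optimal winning probability. Then $V(c)=\ind\{c_1\ge0\}$ if $m=1$, and
\begin{equation}\label{eq:bellman}
V(c)=\frac1{m-1}\max_{\text{orderings of }c}\ \sum_{j=1}^mV(c_{-j})\qquad(m\ge2).
\end{equation}
Write $b=k-1$, and let $b^{\times m}$ denote $m$ copies of $b$.

\begin{lemma}\label{lem:game}
$\aex=V(b^{\times(n+1)})/(n+1)$.
\end{lemma}

\begin{proof}
An exchangeable sequence keeps its law under an independent uniform permutation. By conditioning, we may therefore assume that the data are a fixed list of $n+1$ items in uniformly random order. In round $i$, line up the remaining items by decreasing $s_i(\cdot;Z_{<i})$, breaking ties by list index, and remove $Z_i$. Whenever the last item loses a unit, the corresponding term of $K_n(Z_{n+1})$ equals one. So by~\eqref{eq:count}, miscoverage implies a win.

Conversely, let the data be a uniform permutation of $n+1$ distinct points. Given a strategy, let $s_i$ be minus the position it assigns in round $i$. Then miscoverage is the same event as a win.
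\end{proof}

We bound $V$ using an auxiliary function, constructed in Appendix~\ref{app:H}.

\begin{lemma}\label{lem:H}
There is a symmetric function $H$ on finite lists of integers, with values in $[0,1]$ and $H(\varnothing)=1$, such that:
\begin{enumerate}
\item[(a)] $H$ is nondecreasing in each entry, and vanishes if some entry is at most $0$;
\item[(b)] $\sum_{j=1}^\ell H(T_{-j})\le\ell H(T)$ for every ordered list $T$ of $\ell\ge1$ positive integers;
\item[(c)] $H(b^{\times t})=\P(S_t\le b)$ for all integers $b,t\ge0$.
\end{enumerate}
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Let $c_{[1]}\ge\dots\ge c_{[m]}$ be the sorted entries of $c$, and define
\[
G_\ell(c)=\ind\{c_{[\ell]}\ge0\}\,H(c_{[1]},\dots,c_{[\ell-1]}),\qquad\Phi(c)=\sum_{\ell=1}^mG_\ell(c).
\]
We claim that, for every ordering of $c$ and every $1\le\ell\le m-1$,
\begin{equation}\label{eq:level}
\sum_{j=1}^mG_\ell(c_{-j})\le\ell\,G_{\ell+1}(c)+(m-\ell)\,G_\ell(c).
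\end{equation}
Summing over $\ell$ gives $\sum_j\Phi(c_{-j})\le(m-1)\Phi(c)$. Since $\Phi=V$ when $m=1$, induction in~\eqref{eq:bellman} then gives $V\le\Phi$. Lemma~\ref{lem:H}(c) gives $\Phi(b^{\times(n+1)})=A_n(k)$, and the theorem follows from Lemma~\ref{lem:game}.

To prove~\eqref{eq:level}, let $T$ consist of the $\ell$ items with the largest budgets, with ties resolved in favor of the front. By monotonicity, $G_\ell(c_{-j})\le G_\ell(c)$ for each of the $m-\ell$ items $j\notin T$. It remains to show that
\begin{equation}\label{eq:level2}
\sum_{j\in T}G_\ell(c_{-j})\le\ell\,G_{\ell+1}(c).
\end{equation}
No item outside $T$ can overtake an item of $T$ in one round. Indeed, either its budget is strictly smaller, or it has the same budget and stands further back. So for $j\in T$,
\[
G_\ell(c_{-j})=H(T_{-j})\cdot\ind\{\text{some item outside $T$ has budget $\ge0$ after $j$ is removed}\},
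\]
where $T$ carries the inherited order and $T_{-j}$ is the result of removing item $j$ from it. There are three cases.
\begin{itemize}
\item If $c_{[\ell+1]}<0$, every indicator vanishes.
\item If $c_{[\ell+1]}\ge0$ and $c_{[\ell]}\ge1$, then $G_{\ell+1}(c)=H(T)$, and~\eqref{eq:level2} follows from Lemma~\ref{lem:H}(b).
\item If $c_{[\ell]}=c_{[\ell+1]}=0$, then $H(T_{-j})=0$ unless $j$ is the only item of $T$ with budget zero. In that case $j$ is in front of every other item with budget zero. Its removal makes all those budgets negative, so the indicator vanishes.
\end{itemize}
This proves~\eqref{eq:level2}.\qed

\subsection{Sharper coverage in the i.i.d.\ case}\label{sec:iid}

The scores that attain Proposition~\ref{prop:cond} depend on $x$. Integrating over $x$ therefore treats them as if they could choose, in hindsight, how much mass to exclude. For i.i.d.\ data, having to make this choice sequentially costs a term of order $n^{-1/2}$.

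\begin{theorem}[Worst-case coverage for i.i.d.\ data]\label{thm:iid}
For each fixed $\alpha\in(0,1/2)$, as $n\to\infty$,
\[
\aiid=2\alpha-\sqrt{\frac{8\alpha(2-3\alpha)}{3n}}+o(n^{-1/2}).
\]
\end{theorem}

For example, at $\alpha=0.1$ the worst-case coverage is about $0.8+0.673/\sqrt n$ for i.i.d.\ data, and $0.8+O(1/n)$ for exchangeable data.

The difference has an intuitive explanation. Each point can absorb $k-1$ hits and stay excluded. With independent data, the number of hits in the second half of the stream fluctuates by order $\sqrt n$, and by then it is too late to adjust the excluded set for free. Under sampling without replacement, this noise can be eliminated. A line with budgets $(0,1,\dots,t-1)$ becomes $(0,1,\dots,t-2)$ whichever item is removed.

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} strengthens the coverage guarantee of rolling-CP without any new assumption. Theorems~\ref{thm:tight} and~\ref{thm:iid} show how much can be gained beyond $1-2\alpha$ in each setting. The leading factor of two remains, as it must by~\cite{CLB}.

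Two gaps remain. First, the recursion~\eqref{eq:bellman} determines $\aex$ for every $n$ and $k$, but we have no closed form for it when $k\ge3$. Theorem~\ref{thm:tight}(c) rules out the natural candidate. Second, Theorem~\ref{thm:iid} is asymptotic, and a version with explicit constants would be more useful for choosing $\alpha$ in practice.

\appendix

\section{Proofs for Section~\ref{sec:main}}

We call an event \emph{negligible} if its probability decays faster than every power of the asymptotic parameter, which is $b$ in Section~\ref{app:tightb} and $n$ in Section~\ref{app:iid}. All variables in these proofs are polynomially bounded, so negligible events can be ignored in expectations.

\subsection{Proof of Theorem~\ref{thm:tight}(a) and (c)}

Raising a budget cannot decrease $V$. Neither can adding an item to $m$ existing ones. To see this, keep the new item at the back, where it never affects the others. The last item is an old one with probability $m/(m+1)$, independently of the order in which the old items are removed.

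\paragraph{Part (a).}
For $k=1$, monotonicity gives $V(0^{\times(n+1)})\ge V(0)=1=A_n(1)$.

For $k=2$, let $v_a=\sum_{j=0}^a1/j!$, so that $A_n(2)=v_n$. We show by induction that $V(1^{\times a},0)\ge v_a$, the case $a=0$ being clear. Use the ordering $(1^{\times(a-1)},0,1)$. Removing item $j\le a-1$ leaves a list that contains $j-1$ ones and a zero. Removing either of the last two items leaves $(1^{\times(a-1)},0)$. Hence
\[
a\,V(1^{\times a},0)\ge(v_0+\dots+v_{a-1})+v_{a-1}=a\,v_a .
\]
So $V(1^{\times(n+1)})\ge v_n$, and Theorem~\ref{thm:main} gives the reverse inequality.

\paragraph{Part (c).}
Formula~\eqref{eq:ruin} below gives
\[
H(2,2,1)=\tfrac23,\quad H(2^{\times3})=\tfrac56,\quad H(2^{\times3},1)=\tfrac13,\quad H(2^{\times4})=\tfrac12,\quad H(2^{\times4},1)=\tfrac2{15}.
\]
If $V(c)=\Phi(c)$, then some ordering gives equality in~\eqref{eq:level} for every $\ell$, and has $V(c_{-j})=\Phi(c_{-j})$ for every $j$. Equality in~\eqref{eq:level} forces $G_\ell(c_{-j})=G_\ell(c)$ for $j\notin T$.

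Take $c=(2,2,2,1,0)$ and $\ell=4$. The last condition puts every $2$ in front of the $0$. Removing a $2$ then gives $G_4=0$, so the left side of~\eqref{eq:level} is at most $10/6$. The right side is $13/6$. Thus $V<\Phi$ at this state.

Next take $c=(2^{\times4},1,1)$ and $\ell=5$. The same condition forces the last item to be a $1$. If the fifth item is a $2$, its removal leaves $(2,2,2,1,0)$, where $V<\Phi$. Otherwise the ordering is $(2,2,2,2,1,1)$, and the two sides of~\eqref{eq:level} are $1$ and $7/6$. So $V<\Phi$ here too. This state is reached from $2^{\times7}$ by removing the fifth item, so $V(2^{\times7})<\Phi(2^{\times7})=A_6(3)$.\qed

\subsection{Proof of Theorem~\ref{thm:tight}(b)}\label{app:tightb}

By Theorem~\ref{thm:main}, \eqref{eq:renewal} and the monotonicity of $V$, it suffices to show that
\[
V(b^{\times N})\ge2b+\tfrac23-o(1)\qquad\text{for }N=2b+\lceil b^{2/3}\rceil .
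\]
Our strategy steers the front of the line to budgets $(0,1,2,\dots)$. Time $i$ refers to the state after $i$ removals.

\paragraph{Step 1: chains.}
The \emph{slack} of an item is its budget minus the number of items in front of it. A removal does not change the slack of any other item. Rearranging a contiguous stretch of the line preserves the sum of its slacks. We label each item by its initial slack $z\in\{b,b-1,\dots,b-N+1\}$.

The strategy keeps a set of items, the \emph{core}, at the front of the line. The core is divided into consecutive \emph{chains} $C_1,\dots,C_p$ with two properties:
\begin{itemize}
\item the budgets along a chain are consecutive increasing integers, so its items share one slack;
\item the largest budget in $C_{j+1}$ equals the smallest budget in $C_j$.
\end{itemize}
In particular, the budgets in the core form an interval of integers. Initially the core contains all items, and each item is a chain.

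Suppose $p\ge2$ and an item is removed from a chain $C_j$ with budgets $x,\dots,y$. Then $C_j$ is left with budgets $x,\dots,y-1$. The budgets of $C_{j-1}$ run upward from $y$, and those of $C_{j+1}$ now run downward from $x-1$. We merge these three chains, or the two that exist, into one. This preserves both properties, lowers $p$ by one or two, and replaces the slacks involved by their average. The smallest budget in the core does not increase. The largest is $b-h$, where $h$ counts the removals from the first chain so far.

The \emph{block} of a chain is the interval of labels of all items, removed or not, that have been merged into it. The \emph{balance} of a set of labels is the number remaining minus the number removed. Balances add under merging, and a removal subtracts two. So by induction, as long as $p\ge2$,
\begin{equation}\label{eq:balance}
\text{block $1$ has balance $1-h$, and each of the blocks $2,\dots,p-1$ has balance $1$.}
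\end{equation}
While the core contains all remaining items, the last block likewise has balance at most $1$.

Let $\mathcal E_i$ be the event that, at each time $j\le i$ and for each interval $I$ of labels, the number of remaining labels in $I$ is within $\sqrt{|I|}\log b$ of $|I|(1-j/N)$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, the complement of $\mathcal E_N$ is negligible.

\paragraph{Step 2: the first phase.}
Set
\[
\epsilon=b^{-1/8},\qquad i_1=\lfloor N(\tfrac12-\epsilon)\rfloor,\qquad\rho=1-i_1/N,\qquad w=4b^{1/4}\log^2b .
\]
Follow Step 1 until time $i_1$. Throughout this phase $p\ge N-2i_1\ge2$. On $\mathcal E_{i_1}$, an interval $I$ with $|I|\ge w$ has balance at least $2\epsilon|I|-2\sqrt{|I|}\log b>1$ at time $i_1$. So every block has fewer than $w$ labels. Merging averages slacks, so each slack lies in the convex hull of its block, and hence within $w$ of the item's label.

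Let $\Psi_i$ be the sum of $(1+a/b)_+$ over the slacks $a$ of the items remaining at time $i$. Then $\Psi_0=2b+1$, and removals alone would make $\Psi_i/(N-i)$ a martingale. The summand is affine on each side of $-b$, so a merge changes $\Psi$ only if the new block contains the label $-b$. That block grows at each such merge. On $\mathcal E_{i_1}$ there are therefore fewer than $w$ such merges, each changing $\Psi$ by at most $w^2/b$. Since $w^3/b\to0$,
\begin{equation}\label{eq:psi}
\E\Psi_{i_1}/\rho\ge2b+1-o(1).
\end{equation}

\paragraph{Step 3: shrinking the core.}
Let $Y$ be the sum of the labels in $[-b,b]$ that remain at time $i_1$. All labels in $[-b,b]$ sum to zero, so $\E Y=0$ and
\[
\E Y^2=\rho(1-\rho)\frac N{N-1}\sum_{|z|\le b}z^2=(1+o(1))\frac{b^3}6 .
\]
Put $\Delta=b^{0.45}$ and $u=Y/(\rho b)+\Delta$. Then
\begin{equation}\label{eq:u}
\E u^2=\tfrac23b+o(b).
\end{equation}
Let $\mathcal G=\mathcal E_{i_1}\cap\{|Y|\le b^{3/2}\log b\}$. Its complement is negligible, again by Hoeffding's inequality, and we only specify the strategy on $\mathcal G$. There $|u|\le3\sqrt b\log b$, so $-b-u$ lies within the range of labels.

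Keep in the core only the chains whose block contains a label at least $-b-u$. From now on, all other items stay behind the core. Let $t$ be the size of the core and $D$ the sum of its slacks. At time $i_1$ we have $t=(1+o(1))b$.

The core consists of the remaining labels above a cutoff within $w$ of $-b-u$. Between $-b$ and this cutoff there are $\rho|u|+O(w)$ remaining labels, each equal to $-b+O(\sqrt b\log b)$. Slacks are within $w$ of labels, so
\begin{equation}\label{eq:D}
D=Y-\rho bu+O(bw)=-(1+o(1))\rho b\Delta .
\end{equation}

Next, $b\,(\Psi_{i_1}-t-D/b)$ is the sum of $|a+b|$ over the core items with $a<-b$ and the other items with $a>-b$. Each such item has its label $z$ within $2w$ of the interval between $-b$ and $-b-u$, and satisfies $|a+b|\le|z+b|+w$. Summation by parts and $\mathcal E_{i_1}$ bound this sum by $\rho u^2/2+O(b^{3/4}\log^3b)$. Together with~\eqref{eq:psi} and~\eqref{eq:u}, this gives, at time $i_1$,
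\begin{equation}\label{eq:phase1}
\frac1\rho\,\E\big[\ind_{\mathcal G}\,(t+D/b)\big]\ge2b+1-\frac{\E u^2}{2b}-o(1)=2b+\tfrac23-o(1).
\end{equation}

\paragraph{Step 4: the second phase.}
Continue to merge chains within the core. At time $i_1$ and after each removal, \emph{expel} from the core every item with a negative budget, lowest first. This deletes some final chains and may truncate the new last chain. So it preserves the chain structure and~\eqref{eq:balance}. Let $b_-=b-\sqrt b\log^2b$, and stop at the first time $\tau$ when the core is a single chain or its largest budget is below $b_-$.

We claim that, outside a negligible event, the core at time $\tau$ is a single chain with smallest budget $0$.

First work on $\mathcal E_N$. By~\eqref{eq:balance}, $h=O(\sqrt b\log b)$ at all times $i\le\lceil N/2\rceil$ with $p\ge2$. The blocks $2,\dots,p-1$ together form an interval with balance $p-2$. Hence $p=O(\epsilon b)$ at time $i_1$, and $p=O(\sqrt b\log b)$ at time $\lceil N/2\rceil$ if we have not yet stopped. Each later removal from the core lowers $p$ and raises $h$ by at most one. So $h=O(\sqrt b\log b)$ throughout, the largest budget never falls below $b_-$, and we stop with a single chain.

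Once an item has been expelled, the smallest budget in the core stays at $0$. It therefore suffices to show that some item is expelled. Until then, the mean slack $D/t$ is a martingale that moves only when a core item is removed. On $\mathcal G$ there are $O(\epsilon b)$ such removals, each moving it by $O(1)$. By~\eqref{eq:D} it starts below $-\Delta/4$. Azuma's inequality shows that it reaches $0$ with probability at most $\exp(-\Omega(\Delta^2/(\epsilon b)))=\exp(-\Omega(b^{0.025}))$. A single chain with no negative budget has $D\ge0$, so the claim follows.

On the event in the claim, all core slacks are zero and $D_\tau=0$. We then freeze the order, and win whenever the last item belongs to the core. This has conditional probability $t_\tau/(N-\tau)$.

It remains to compare time $\tau$ with time $i_1$. The quantity $t+D/b_-$ is the sum of $1+a/b_-$ over the core. Merges preserve it, and under removals $(t+D/b_-)/(N-i)$ is a martingale. Now $D$ is the total budget of the core minus $\binom t2$, so expelling an item with budget $x\le-1$ raises $D$ by $t-1-x\ge t$. At that moment $t\ge b_-$, because the core contains every budget from $x$ up to at least $b_--1$. So expulsions do not decrease $t+D/b_-$. Optional stopping gives
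\[
V(b^{\times N})\ge N\,\E\Big[\ind_{\mathcal G}\frac{t_\tau+D_\tau/b_-}{N-\tau}\Big]-o(1)
\ge\frac1\rho\,\E\big[\ind_{\mathcal G}\,(t+D/b_-)\big]-o(1),
\]
where $t$ and $D$ on the right are those of Step 3. By~\eqref{eq:D}, $|D|(1/b_--1/b)=O(b^{-0.05}\log^2b)$. Now~\eqref{eq:phase1} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:iid}}\label{app:iid}

Constants in this proof depend only on $\alpha$, and $n$ is large. For uniform $U$ and $m\in[0,1]$, the variable $(m-U)_+$ has mean $m^2/2$ and variance $v(m)=m^3/3-m^4/4$. The function $v$ is nondecreasing and $1$-Lipschitz. Put $\sigma^2=v(2\alpha)$. The theorem is then equivalent to
\begin{equation}\label{eq:goal}
2\alpha\,(\aiid-2\alpha)=-2\sigma\sqrt{2/n}+o(n^{-1/2}).
\end{equation}
Both directions use the function
\[
W(r,x)=\frac\sigma{\sqrt r}\,\varphi\Big(\frac x{\sigma\sqrt r}\Big),\qquad
\varphi(y)=\begin{cases}2-y,&y\le1,\\ e^{(1-y^2)/2},&y\ge1.\end{cases}
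\]

\begin{lemma}\label{lem:W}
\leavevmode
\begin{enumerate}
\item[(a)] $W\ge0$ is convex in $x$, with $-1/r\le\partial_xW\le0$. Moreover, $W(r,x)\ge2\sigma/\sqrt r-x/r$, with equality for $x\le\sigma\sqrt r$.
\item[(b)] Let $r\ge2$, and let $\zeta\in[-1,1]$ have mean $0$ and variance $\nu$. Then $d=\E W(r-1,x-\zeta)-W(r,x)$ satisfies
\begin{align*}
d&\ge-C(\sigma^2-\nu)_+\,r^{-3/2}-Cr^{-2}&&\text{for all }x,\\
d&\le C|\sigma^2-\nu|\,r^{-3/2}+Cr^{-2}&&\text{for }x\ge\sigma\sqrt r .
\end{align*}
\end{enumerate}
\end{lemma}

Write $r_i=n-i$, $r_*=\lfloor n^{4/5}\rfloor$, $n_2=n-r_*$ and $\beta=\sqrt{r_*}\log n$.

\subsubsection*{Upper bound}

Use the notation from the proof of Proposition~\ref{prop:cond}. The sequence $M_i$ is nonincreasing, and the miscoverage is at most $\E M_n$. Define
\[
\Lambda_i=\int(k-J_i)_+\,dP,\qquad Q_i=\frac{M_i^2}2,\qquad X_i=\Lambda_i-r_iQ_i,\qquad\zeta_i=(M_{i-1}-U_i)_+-Q_{i-1}.
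\]
Given $Z_{<i}$, the variable $\zeta_i$ has mean zero and variance $v(M_{i-1})$. By~\eqref{eq:hit}, $\Lambda_{i-1}-\Lambda_i\ge(M_{i-1}-U_i)_+$, and so
\begin{equation}\label{eq:X}
X_i\le X_{i-1}-\zeta_i+r_i(Q_{i-1}-Q_i).
\end{equation}
We follow $\Pi_i=Q_i-W(r_i,X_i+2\beta)$ from time $n_1=\lfloor n/2\rfloor$ to time $n_2$.

\paragraph{Up to time $n_1$.}
Consider the $k$ times $i\le n_1$ with the smallest $U_i$. A point $z$ escapes being hit at no fewer than $(k-J_{n_1}(z))_+$ of them. Integrating over $z$ shows that $\Lambda_{n_1}$ is at most the sum of these $k$ values of $U_i$. Hence
\[
\E\Lambda_{n_1}\le\frac{k(k+1)}{2(n_1+1)}=\alpha^2n+O(1).
\]
By Lemma~\ref{lem:W}(a),
\begin{equation}\label{eq:start}
\E\Pi_{n_1}\le\frac{\E\Lambda_{n_1}+2\beta}{r_{n_1}}-\frac{2\sigma}{\sqrt{r_{n_1}}}\le2\alpha^2-2\sigma\sqrt{2/n}+o(n^{-1/2}).
\end{equation}

\paragraph{From $n_1$ to $n_2$.}
By~\eqref{eq:X} and the bounds on $\partial_xW$,
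\[
\Pi_i\le Q_{i-1}-W(r_i,X_{i-1}+2\beta-\zeta_i).
\]
Also $(\sigma^2-v(M_{i-1}))_+\le(2\alpha-M_{i-1})_+\le|M_n-2\alpha|$. Applying Lemma~\ref{lem:W}(b) and summing over $i$,
\begin{equation}\label{eq:middle}
\E\Pi_{n_2}-\E\Pi_{n_1}\le\frac{C\,\E|M_n-2\alpha|}{\sqrt{r_*}}+\frac C{r_*}\le\frac12\E(M_n-2\alpha)^2+O(1/r_*).
\end{equation}

\paragraph{After time $n_2$.}
Let $\Gamma=\sup_{x\in[0,1]}|\#\{n_2<i\le n:U_i\le x\}-r_*x|$. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\{\Gamma>\beta\}$ is negligible. Off this event,
\[
\Lambda_{n_2}\ge\sum_{i>n_2}(M_n-U_i)_+\ge r_*Q_n-\beta .
\]
Since also $Q_n\le Q_{n_2}$, this gives $Q_n\le Q_{n_2}-(-X_{n_2}-\beta)_+/r_*$. On the other hand, Lemma~\ref{lem:W}(a) gives
\[
W(r_*,X_{n_2}+2\beta)\le W(r_*,\beta)+(-X_{n_2}-\beta)_+/r_* .
\]
The term $W(r_*,\beta)$ decays faster than every power of $n$. Therefore $\E Q_n\le\E\Pi_{n_2}+o(n^{-1/2})$.

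Finally,
\begin{equation}\label{eq:quad}
Q_n=2\alpha^2+2\alpha(M_n-2\alpha)+\tfrac12(M_n-2\alpha)^2 .
\end{equation}
The last term cancels the one in~\eqref{eq:middle}. With~\eqref{eq:start}, we obtain the upper bound in~\eqref{eq:goal}, uniformly over $P$ and the scores.

\subsubsection*{Lower bound}

Take $P$ uniform on $[0,1)$ and $s_i=-R_i$, with rearrangements $R_i$ described below, and let $U_i=R_i(Z_i)$. We redefine the remaining notation. Set
\[
\theta=n^{-0.29},\qquad x=2\alpha-\theta,\qquad B=[0,x),\qquad n_1=\lfloor n/2-n^{0.72}\rfloor .
\]

\paragraph{Construction.}
For $i\le n_1$, use the rotation scheme~\eqref{eq:rot} with $o_i=0$, and leave all points outside $B$ in place. Then put
\[
\Lambda=(k-1)x-\sum_{i\le n_1}(x-U_i)_+,\qquad X_{n_1}=\sigma\sqrt{r_{n_1}}+\beta,\qquad Q_{n_1}=\frac{\Lambda-X_{n_1}}{r_{n_1}} .
\]
For $i\ge n_1$, let $M_i$ be $\sqrt{2(Q_i)_+}$ clipped to $[2\alpha-\theta,2\alpha+\theta]$. At time $i>n_1$, move $[x,M_{i-1})$ to the front by setting $R_i(z)=z-x$ there. Rotate $B$ with offset $o_i=M_{i-1}-x$, and leave all other points in place. Then update
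\begin{align*}
\zeta_i&=(M_{i-1}-U_i)_+-M_{i-1}^2/2,&
\eta_i&=(\sigma\sqrt{r_i}+\beta-X_{i-1}+\zeta_i)_+\,\ind\{i\le n_2\},\\
X_i&=X_{i-1}-\zeta_i+\eta_i,&
Q_i&=Q_{i-1}-\eta_i/r_i,
\end{align*}
with $Q_n=Q_{n-1}$. Thus $M_i$ is nonincreasing, and $X_i\ge\sigma\sqrt{r_i}+\beta$ for $n_1\le i\le n_2$.

\paragraph{The mean of $Q_n$.}
Direct expansion gives
\[
\E\Lambda=(k-1)x-n_1x^2/2=2\alpha^2r_{n_1}+O(n^{0.72}\theta+n\theta^2)=2\alpha^2r_{n_1}+O(n^{0.43}).
\]
The correction $\eta_i$ acts only where $W(r_i,\cdot-\beta)$ has slope $-1/r_i$. So for $n_1<i\le n_2$,
\[
Q_i-W(r_i,X_i-\beta)=Q_{i-1}-W(r_i,X_{i-1}-\beta-\zeta_i).
\]
Apply the second bound of Lemma~\ref{lem:W}(b), using $|v(M_{i-1})-\sigma^2|\le\theta$. Since $W\ge0$, $Q_n=Q_{n_2}$ and $W(r,\sigma\sqrt r)=\sigma/\sqrt r$, we get
\begin{equation}\label{eq:EQ}
\E Q_n\ge\E Q_{n_1}-\frac\sigma{\sqrt{r_{n_1}}}-O\Big(\frac\theta{\sqrt{r_*}}+\frac1{r_*}\Big)\ge2\alpha^2-2\sigma\sqrt{2/n}-o(n^{-1/2}).
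\end{equation}

\paragraph{The excluded set.}
By the Azuma--Hoeffding inequality, the following all hold outside a negligible event:
\begin{enumerate}
\item[(i)] $|\Lambda-\E\Lambda|\le\sqrt n\log n$, and $\sum_{n_1<j\le i}\zeta_j\le\sqrt n\log n$ for all $i$;
\item[(ii)] $\sum_{i>n_2}\zeta_i\le\beta$;
\item[(iii)] $\#\{i\le n_1:U_i\le2\alpha+\theta\}+\#\{n_1<i\le n:U_i\le2\theta\}\le k-1$.
\end{enumerate}
For (iii), note that the mean of the left side is at most $\alpha n-2\alpha n^{0.72}+3n^{0.71}$.

Assume (i)--(iii). At the last time $i$ with $\eta_i>0$, if there is one, we have $X_i=\sigma\sqrt{r_i}+\beta\le X_{n_1}$. Hence $\sum_j\eta_j\le\sqrt n\log n$ by (i). It follows that $|Q_i-2\alpha^2|=O(\sqrt n\log n/r_*)=o(\theta)$ for all $i\ge n_1$, so no clipping occurs. Then $Q_i=M_i^2/2$, and induction gives
\[
X_i=\Lambda-\sum_{n_1<j\le i}(M_{j-1}-U_j)_+-r_iQ_i .
\]
By (ii), $X_n\ge0$. This implies $\Sigma_n\le(k-1)x$, so $B$ is excluded from $\cC_n$ by~\eqref{eq:rot2}.

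A point of $[x,M_n)$ has position at most $2\alpha+\theta$ up to time $n_1$, and at most $2\theta$ afterwards. By (iii), it is excluded as well. Thus $\alpha_P\ge M_n$, and~\eqref{eq:quad} gives
\[
2\alpha(\alpha_P-2\alpha)\ge Q_n-2\alpha^2-\theta^2/2 .
\]
Taking expectations and using~\eqref{eq:EQ} proves the lower bound in~\eqref{eq:goal}.\qed

\section{Proofs of lemmas}

\subsection{Proof of Lemma~\ref{lem:H}}\label{app:H}

Given a list of integers, place one particle at each entry. While some site holds two or more particles, choose such a site and move one of its particles one step left or right, with equal probabilities. The abelian property says that this procedure ends almost surely, and that the law of the final occupied set does not depend on how the sites are chosen (\cite{DF}; see also~\cite[Section 3]{KL}). Let $H$ be the probability that the final set is contained in $\{1,2,\dots\}$.

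\paragraph{Part (a).}
An occupied site stays occupied, so $H=0$ if some entry is at most $0$. Fix a list $R$. By the abelian property, we may first stabilize $R$ to a random set $A$, and then add a particle at $x$. Let $g$ be the first positive site outside $A$. The gambler's ruin formula gives
\begin{equation}\label{eq:ruin}
H(R,x)=\E\big[\ind\{A\subseteq\{1,2,\dots\}\}\min\{1,x/g\}\big]\qquad(x\ge0).
\end{equation}
So $H(R,\cdot)$ is nondecreasing, and it is concave on $x\ge0$. Making the first move at a repeated entry also gives
\begin{equation}\label{eq:harm}
2H(R,x,x)=H(R,x,x+1)+H(R,x-1,x)\qquad\text{for every integer }x.
\end{equation}

\paragraph{Part (b).}
For an ordered list $T$ of length $\ell$, let $L(T)=\sum_jH(T_{-j})$. Consider two adjacent entries. Let $R$ consist of the entries in front of them, together with the entries behind them lowered by one.

If the two entries are $x>y\ge1$, with $x$ in front, swapping them changes only two terms of $L$. These go from $H(R,y-1)+H(R,x)$ to $H(R,x-1)+H(R,y)$, which is no smaller by concavity. So among all orderings of a positive list, the nondecreasing ordering $T^\uparrow$ maximizes $L$.

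Define $F(T)=L(T^\uparrow)/\ell$ if all entries are positive, and $F(T)=0$ otherwise. It suffices to prove $F\le H$. Suppose $T$ is positive and $T^\uparrow$ contains an adjacent pair $(x,x)$. Form $T^+$ and $T^-$ by replacing this pair with $(x,x+1)$ and $(x-1,x)$, respectively. Then
\[
2L(T^\uparrow)=L(T^+)+L(T^-).
\]
Indeed, for removals outside the pair this is~\eqref{eq:harm}, and removals inside the pair contribute $2H(R,x-1)+2H(R,x)$ to each side.

We have $L(T^+)\le\ell F(T^+)$, and $L(T^-)\le\ell F(T^-)$ if $x\ge2$. If $x=1$, then $T^-$ contains the adjacent pair $(0,1)$. Every removal then leaves an entry at most $0$, so $L(T^-)=0$. In all cases,
\[
2F(T)\le F(T^+)+F(T^-).
\]
Hence $F$ is a bounded submartingale along the particle process. At the end, $F$ is at most the indicator that all particles are at positive sites. This gives $F\le H$.

\paragraph{Part (c).}
The case $t=0$ is trivial. Otherwise, add the particles at $b$ one at a time, as in~\cite{Mit}. After $t$ particles, the occupied set is an interval $\{b-d_t,\dots,b-d_t+t-1\}$, with $d_1=0$. By gambler's ruin, $d_{t+1}=d_t+1$ with probability $(t-d_t)/(t+1)$, and $d_{t+1}=d_t$ otherwise.

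The number of descents of a uniform permutation evolves in the same way when the letter $t+1$ is inserted. The number of descents of a uniform permutation of $t$ letters has the law of $\lfloor S_t\rfloor$~\cite{Tanny}. Thus $H(b^{\times t})=\P(d_t\le b-1)=\P(S_t\le b)$.\qed

\subsection{Proof of Lemma~\ref{lem:W}}

The function $\varphi$ is positive and $C^2$, with $\varphi''(y)=(y^2-1)e^{(1-y^2)/2}\ind\{y\ge1\}$. So it is convex, its derivative lies in $[-1,0]$, and it lies above its tangent $2-y$. This proves (a).

For (b), first let $x\le0$. Jensen's inequality and (a) give $d\ge W(r-1,x)-W(r,x)\ge0$.

Now let $x\ge0$, and put $y=x/(\sigma\sqrt r)$. Since $\varphi''$ is Lipschitz, $\partial_x^2W(r,\cdot)$ has Lipschitz constant $O(r^{-2})$. On $x\ge0$, both $\partial_r^2W$ and $\partial_r\partial_x^2W$ are $O(r^{-5/2})$. Taylor's theorem therefore gives
\[
d=-\partial_rW+\frac\nu2\,\partial_x^2W+O(r^{-2}).
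\]
We have
\[
-\partial_rW=\frac{\sigma(\varphi+y\varphi')}{2r^{3/2}},\qquad
\partial_x^2W=\frac{\varphi''}{\sigma r^{3/2}},\qquad
\varphi+y\varphi'+\varphi''=2(1-y)_+ .
\]
Substituting,
\[
d=\frac{\sigma(1-y)_+}{r^{3/2}}+\frac{(\nu-\sigma^2)\varphi''(y)}{2\sigma r^{3/2}}+O(r^{-2}).
\]
Since $\varphi''$ is nonnegative and bounded, both inequalities follow.\qed

\end{document}
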